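# Higher-dimensional rewriting is intractable from dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadzihasanovic and Kessler showed that subdiagram matching, the basic step of higher-dimensional rewriting, takes polynomial time up to dimension 3, and asked what happens above it. We prove that it is NP-complete in every dimension n ≥ 4, even for one fixed pattern with two top-dimensional cells. Recognising pasting diagram shapes is NP-complete in the same dimensions. We also exhibit a 4-polygraph with 20 generators for which both matching and the word problem of the free strict 4-category are PSPACE-complete. These results come from one construction, which realises an arbitrary scheduling problem with locks as a 4-dimensional diagram.

## 1. Introduction

### Previous results

A higher-dimensional rewriting machine repeatedly finds the input of a rule inside an n-dimensional diagram and replaces it with the rule's output. Hadzihasanovic and Kessler [HK] asked whether it is reasonable to charge unit cost for this step. Their diagrams are labelled *molecules*. They proved that subdiagram matching is in NP for each fixed n, and in P for n ≤ 3 or for stably frame-acyclic shapes. Their general algorithm takes factorial time. For n ≥ 4 they left the complexity open and suggested that the problem might be NP-complete. The acyclicity theory behind their positive results has since been developed in [H, HK2, C].

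The older model of higher-dimensional rewriting uses the free strict n-category Σ\* on a *polygraph* (or computad) Σ. Its *word problem* asks whether two terms denote the same cell. Makkai [M] proved this decidable, and Forest [F] improved the algorithm. Delpeuch and Vicary [DV] gave a polynomial algorithm for free monoidal categories, a 2-dimensional case.

I know of no previous hardness result for either problem. The two models differ from dimension 4 on, where molecules satisfy more equations than the axioms of strict categories impose (see [C]). We treat both.

### New results

**Theorem A.** For every n ≥ 4, subdiagram matching in dimension n is NP-complete. It remains so for one fixed pattern V with two n-dimensional cells and a fixed finite set of labels, even if the host U is given with a pasting expression and V has exactly one inclusion into U.

Thus, for a fixed machine with a single rule, it is NP-complete to decide whether it makes even one step. For n ≥ 4 the unit-cost model of [HK] is therefore reasonable if and only if P = NP. Unless P = NP, both the dimension and the number of cells are optimal, since a round pattern with one top-dimensional cell is an atom and every inclusion of an atom is a match.

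**Theorem B.** For every n ≥ 4, deciding whether an n-dimensional oriented graded poset is a molecule is NP-complete. This holds even if the closure of every element is known to be an atom.

So no list of axioms checkable in polynomial time characterises molecules, unless P = NP.

**Theorem C.** There are a 4-polygraph Σ with 20 generators and a composite v of two of its 4-generators for which the following problems are PSPACE-complete.

1. Given two terms, decide whether they are equal in Σ\*.
2. Given a term, decide whether it is equal in Σ\* to a term having v as a subterm, that is, whether a rule with source v applies to it.

If the polygraph is part of the input, the word problem is PSPACE-hard already in dimension 3.

### Method

In a 3-dimensional cubical grid there are three dominoes such that any two can be merged into single cells, but merging all three creates a directed cycle. Four-dimensional cells that merge and split these dominoes behave like three processes sharing a semaphore of capacity two. The rest of the grid can impose arbitrary precedence constraints between them.

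That disjoint 4-dimensional rewrites can obstruct each other was observed in [HK, Example 126]. The scheduling problems we use are in the tradition of Papadimitriou's work on serializability [P] and of the topology of semaphore programs [Z].

## 2. Preliminaries

We use the definitions of [HK] and say *molecule* for "regular molecule". Molecules are the oriented graded posets generated from the point by pastings U #ₖ U′ and by rewrites S ⇒ T between round molecules with the same boundary. An *atom* is a molecule with a greatest element. The *merger* of a round molecule V is the atom ⟨V⟩ = ∂⁻V ⇒ ∂⁺V. The submolecule relation ⊑ is generated by the inclusions of the two factors of a pasting. Matching asks for a label-preserving inclusion V ⊑ U, where V is round and dim V = dim U.

The *flow graph* of an n-dimensional oriented graded poset has the n-dimensional elements as vertices. It has an edge x → y when an output face of x is an input face of y. A *layering* of an n-dimensional molecule is a decomposition U₁ #ₙ₋₁ ⋯ #ₙ₋₁ Uₘ with exactly one n-dimensional element in each layer. We call the resulting order of these elements a *run*. A *pasting expression* is a binary tree of pastings with atoms at the leaves.

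We use the following known facts. Numbers refer to the arXiv version of [HK].

**(F1)** Isomorphisms of molecules are unique. Boundaries of molecules are molecules, and closures of their elements are atoms. Molecules up to isomorphism form a strict ω-category. [HK, 34, 37–39, 43]

**(F2)** Let V ⊆ U be n-dimensional molecules with V round. Then V ⊑ U if and only if the substitution U[⟨V⟩/V] is a molecule. In that case, let X be an (n+1)-dimensional molecule with input boundary V. Gluing X to U along V gives a molecule U ∪ X with input boundary U, and X ⊑ U ∪ X. Substitution for a submolecule commutes with #ₖ for k < n. [HK, 53, 131, 142]

**(F3)** The flow graph of a molecule is acyclic, and every run is a topological sort of it. If V ⊑ U as in (F2), some run of U lists the n-dimensional elements of V consecutively. [HK, 81, 83, 93]

**(F4)** If n = 3 in (F2), then V ⊑ U if and only if the flow graph of U stays acyclic when the vertices in V are contracted to one vertex. [HK, 89, 122]

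**(F5)** Let K be an oriented graded poset of dimension at most 3 in which every cl{x} is an atom. Then the ω-category Mol/K of molecules mapping to K is freely generated by these atoms. [H, Corollary 8.4.12]

**(F6)** Gray products and suspensions preserve molecules and round molecules. Suspension raises dimensions by one and turns #ₖ into #ₖ₊₁. [H, Chapter 7]

A pasting expression for a molecule of dimension at most 3 can be computed in polynomial time. Indeed, let k be its layering dimension. Any topological sort of the maximal k-flow graph gives, by an explicit formula, a decomposition into layers of smaller layering dimension [HK, 77, 85, 102, 121, 139]. The recursion has depth at most 3.

Call a pasting expression *reduced* if dim A > k and dim B > k at each node A #ₖ B. Every molecule has a reduced expression, by the definition of molecules.

**Lemma 1.** A reduced expression for an n-dimensional molecule U has at most (|U|+1)ⁿ⁺¹ leaves.

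*Proof.* Let Lⱼ count the leaves of dimension at least j. A node #ₖ with k ≥ j has a leaf of dimension greater than j on each side, so there are at most max(Lⱼ₊₁ − 1, 0) such nodes. A j-dimensional element can belong to both children only at such a node. It is therefore the top element of at most max(Lⱼ₊₁, 1) leaves. Hence Lⱼ ≤ (|U|+1) max(Lⱼ₊₁, 1), and Lₙ₊₁ = 0. ∎

A *flip* of a linear order transposes two adjacent elements. Two runs are *equivalent* if a sequence of flips through runs joins them. We will often use the following fact.

**Bubble sort.** Any two linear orders on a finite set are joined by flips that never reverse a pair on which the two orders agree.

## 3. Lock systems

A *lock system* consists of:

- a finite set of *locks*, partitioned into triples;
- a set of initially *held* locks, containing no whole triple;
- a finite poset P of *events*, each belonging to one lock, such that the events of each lock form a chain.

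An event *acquires* its lock if the lock is free, and *releases* it if it is held. A *schedule* is a linear extension of P during which the three locks of a triple are never all held. Two schedules are *equivalent* if a sequence of flips through schedules joins them.

### 3.1 Boolean formulas

A *monotone formula* is a conjunction of clauses, each with three literal occurrences that are all positive or all negative. Repeated literals are allowed. Two solutions are *adjacent* if they differ in one variable.

**Lemma 2.** Let the input be a monotone formula φ, solutions θ and θ′, and a variable z.

1. It is NP-hard to decide whether some solution makes z true.
2. It is PSPACE-hard to decide whether θ is connected to θ′.
3. It is PSPACE-hard to decide whether θ is connected to a solution making z true.

*Proof.* First allow arbitrary 3-CNF formulas. For (1), take an instance of 3-SAT and a new variable z. Replace each clause a ∨ b ∨ c by (a ∨ b ∨ y) ∧ (¬y ∨ c ∨ ¬z), with a new y for each clause. Making z false and every y true gives a solution, and z can be true exactly when the original instance is satisfiable.

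Statement (2) is a theorem of Gopalan, Kolaitis, Maneva and Papadimitriou [GKMP]. It reduces to (3): add a new variable z, initially false, and a clause ¬z ∨ λ for each literal λ true in θ′.

To make a formula monotone, first discard tautological clauses. Introduce a variable y_λ for each literal λ, and replace each literal by its variable. For each original variable x, add the clause ¬y_x ∨ ¬y_{¬x}. Pad short clauses by repetition.

The new solutions are the partial assignments that satisfy every old clause. The completions of such an assignment form a connected set of old solutions, and these sets are nested for adjacent new solutions. Conversely, a step between old solutions is simulated by unassigning the variable and then reassigning it. So all three questions keep their answers, with y_z in place of z. ∎

### 3.2 The lock system of a formula

Given φ and z, define a lock system L(φ,z) as follows.

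- **Markers.** There is an event o, and an event m_x for each variable x. Each acquires a lock of its own, whose two partners are never held.
- **Clauses.** Each clause has a triple of initially free locks, one for each occurrence λ, with events a_λ < r_λ. If λ is a positive occurrence of x, require a_λ < o and m_x < r_λ. If it is negative, require a_λ < m_x and o < r_λ.
- **Probe.** There is one more triple (g,h,h′). The lock g is initially held and has events r_g < a_g. The lock h is initially held and has one event r_h, with m_z < r_h. The lock h′ is initially free and has one event a_{h′}, with a_{h′} < o.

These relations generate a partial order. The events r_g and a_g are incomparable with all the others. Call a schedule *tight* if these two events are adjacent in it.

**Proposition 3.** From each solution θ one can compute in polynomial time a schedule σ_θ such that:

1. a tight schedule exists if and only if some solution makes z true;
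2. σ_θ and σ_{θ′} are equivalent if and only if θ and θ′ are connected;
3. σ_θ is equivalent to a tight schedule if and only if θ is connected to a solution making z true.

*Proof.* **From schedules to solutions.** Given a schedule, declare x true when m_x precedes o. The lock of a false occurrence λ is held when o occurs. Indeed, the order is a_λ, o, m_x, r_λ if λ is positive, and a_λ, m_x, o, r_λ if it is negative. So the assignment is a solution. A flip changes it in at most one variable.

If z is false, both h and h′ are held when o occurs. Then g is free, so o lies between r_g and a_g. Hence tight schedules make z true. This proves the three "only if" statements, provided σ_θ induces θ.

**From solutions to schedules.** Let X be a set of occurrences that are true in θ, meeting every clause. Define σ(θ,X) by the timetable below, breaking ties by a fixed order of the events. Here i ∈ {1,2,3} is the position of λ in its clause.

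| Events | Times |
|---|---|
| o | 0 |
| m_x | −5 if x is true, 5 if false |
| a_λ, r_λ for positive λ ∈ X | −i−1, −i−½ |
| a_λ, r_λ for positive λ ∉ X | −1, 6 |
| a_λ, r_λ for negative λ ∈ X | i+½, i+1 |
| a_λ, r_λ for negative λ ∉ X | −6, 1 |
| r_g, a_{h′}, r_h, a_g | −7, −6, 6, 7 |

This is a linear extension of the event poset, and it induces θ.

Each of the following conditions, which we call *guards*, prevents a triple from ever being wholly held:

- for a clause, r_λ precedes a_{λ′}, for a specified pair of distinct occurrences in it;
- for the probe, r_g precedes a_{h′} and r_h precedes a_g;
- for the probe, r_h precedes a_{h′}.

Marker triples need no guard. By bubble sort, two linear extensions that share a guard for each clause and for the probe are equivalent schedules.

The interval of an occurrence in X is disjoint from the other two intervals of its clause, and the first probe guard holds. So σ(θ,X) is a schedule. Suppose we add or remove one occurrence while another occurrence of the same clause stays in X. The two unchanged intervals then give a shared guard. Thus all σ(θ,X) are equivalent to σ_θ, which we define by taking X to be the set of all true occurrences.

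Let θ and θ′ be adjacent. By monotonicity, the set X of occurrences true in both meets every clause. The schedules σ(θ,X) and σ(θ′,X) differ only in the position of a marker, so they are equivalent.

Finally, let z be true in θ. In σ_θ move r_h to time −4 and a_{h′} to time −3. This keeps the first probe guard and establishes the second. Then move a_g to just after r_g, which keeps the second. So σ_θ is equivalent to a tight schedule. The three "if" statements follow. ∎

## 4. Rewriting a cubical grid

### 4.1 Packings

Let I be the 1-dimensional molecule with N arrows. The Gray product G = I ⊗ I ⊗ I is a molecule by (F6). Its underlying poset is the face poset of the N × N × N cubical grid, oriented by

$$\Delta^\alpha(x\otimes y)=(\Delta^\alpha x\otimes y)\ \cup\ (x\otimes\Delta^{(-1)^{\dim x}\alpha}y).$$

Number the arrows of the first and third factors forwards, and those of the second backwards. The cubes are then the points p ∈ {0,…,N−1}³. The flow graph has the edges p → p + uᵢ, where u₁, u₂, u₃ are the unit vectors.

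A *rod* is a set of two or three consecutive cubes on an axis-parallel line. A rod of length two is a *domino*. The closure of a rod is a Gray product of paths, hence a round molecule. Its interior consists of its cubes and the squares between them.

A *packing* Π is a set of pairwise disjoint rods. Let G_Π be obtained from G by substituting for every rod of Π its merger. The flow graph of G_Π is that of G with each rod contracted.

A *circuit* of Π is a closed walk on the cubes such that:

- each step is either forward (p → p + uᵢ) or backward inside a rod of Π;
- at least one step is not inside a rod of Π.

The flow graph of G_Π has a cycle exactly when Π has a circuit. Otherwise we call Π *acyclic*. A circuit never lies on one axis-parallel line, because each forward step would be retraced backwards and so would lie inside a rod.

**Lemma 4.** G_Π is a molecule if and only if Π is acyclic.

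*Proof.* Necessity is (F3). For sufficiency, use induction on |Π|, and let R ∈ Π. A circuit of Π∖{R} cannot stay inside one rod, so it would also be a circuit of Π. Hence Π∖{R} is acyclic and G_{Π∖{R}} is a molecule. It contains the closure of R, which is a submolecule by (F4). Now apply (F2). ∎

### 4.2 Moves and words

A *move* has a rod R as its *support*, and replaces an input tiling of R by an output tiling. There are three kinds.

- A *touch* has a domino as support. Both tilings consist of two separate cubes.
- An *acquire* has support {p, p+uᵢ, p+2uᵢ}. Its input is the three separate cubes. Its output is the merged domino {p, p+uᵢ} together with the cube p+2uᵢ.
- A *release* is the reverse of an acquire.

The tilings of a rod are molecules, by (F4) and (F2). They have the same boundary as the rod, so they are round. A move with input S and output T therefore determines a 4-dimensional atom S ⇒ T. Up to translation there are nine moves.

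A *state* is a packing M of dominoes. A move with support R is *executable* at M if the members of M meeting R are exactly the merged dominoes of its input. Executing it replaces these by the merged dominoes of its output, giving a state M′. Let M^R be obtained from M by removing the members inside R and adding R. The move is *legal* if it is executable and M^R is acyclic.

Fix an acyclic initial state M₀. A word of moves is *executable*, or *legal*, if each of its moves is so in turn.

For an executable word w, define an oriented graded poset U_w as follows. Start with G_{M₀}. For each move, glue S ⇒ T to the current copy of G_M along S. This adds a 4-dimensional element and a fresh copy of the interior of T. Replacing the interior of S by this fresh copy gives the current copy of G_{M′}, which is the output boundary of everything built so far. We identify the 4-dimensional elements of U_w with the occurrences of moves in w.

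If w is legal, then U_w is a molecule and w is one of its runs. Indeed, suppose inductively that G_M is a molecule. By Lemma 4, G_M[⟨S⟩/S] = G_{M^R} is a molecule, so S ⊑ G_M. By (F2), G_M ∪ (S ⇒ T) is a molecule, with boundaries G_M and G_{M′}. These molecules are the layers of U_w.

A pasting expression for a layer is obtained from one for G_{M^R} by replacing the leaf ⟨R⟩ with S ⇒ T. So an expression for U_w can be computed in time polynomial in N and the length of w.

Let ≺ be the partial order on the moves of w generated by putting μ ≺ ν when μ precedes ν and their supports share a cube.

**Lemma 5.** Let w be legal.

1. Every linear extension w′ of ≺ is executable, and U_{w′} ≅ U_w by an isomorphism matching the moves. If w′ is legal, it is a run of U_w.
2. Every run of U_w is a linear extension of ≺ along which all states are acyclic.

*Proof.* (1) A move removes and creates only elements interior to its support. None of these belongs to a tiling of a disjoint rod. So exchanging consecutive moves with disjoint supports affects neither executability nor the result of the gluing. Apply bubble sort.

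(2) Suppose μ and ν are consecutive among the moves of w whose supports contain a given cube. The 3-dimensional element created by μ at that cube is an input face of ν. So the flow graph of U_w has an edge μ → ν. These pairs generate ≺, so by (F3) every run w′ extends ≺.

The union of the first k layers of the run is a molecule. It consists of ∂⁻U_w and the closures of the first k moves of w′, because its maximal elements of dimension below 4 belong to its input boundary. By (1), its output boundary is a copy of G_M, where M is the state after those k moves. By (F1) and (F3), M is acyclic. ∎

## 5. Realising every lock system

Fix a lock system with triples numbered 1,…,q and event poset P. List as π₁,…,πₛ all comparable pairs of events that belong to different locks. Take N = 10q + s + 11.

### 5.1 The layout

To the three locks of triple j assign the *rays* obtained by translating

$$L_1(t)=(t,0,1),\qquad L_2(t)=(1,t,0),\qquad L_3(t)=(0,1,t)\qquad(t\ge0)$$

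by (10j,10j,10j) and intersecting with the grid. All the rays are pairwise disjoint. Write ℓ(t) for the t-th cube on the ray of lock ℓ. This lock has:

- a *domino* d_ℓ = {ℓ(0), ℓ(1)};
- a *rod* R_ℓ = {ℓ(0), ℓ(1), ℓ(2)};
- a *bus*, consisting of the cubes ℓ(t) with t ≥ 2.

The events of ℓ will be acquire and release moves with support R_ℓ. Thus ℓ is held exactly when d_ℓ is in the state. We choose M₀ accordingly.

For 1 ≤ k ≤ s, define the *shell* Hₖ to be the set of cubes that lie on no ray and have largest coordinate 10q + 10 + k. It consists of three square sheets joined along their edges, with one isolated interior hole for each ray. So it is connected, and adjacent to every bus. Distinct shells are disjoint.

A *wire* is a domino that either lies in a bus or contains a cube of a shell.

**Lemma 6.** Let A be a set of locks. Let Π be a packing consisting of one of d_ℓ and R_ℓ for each ℓ ∈ A, together with at most two wires. Then Π is acyclic if and only if A contains no whole triple.

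*Proof.* If A contains triple j, then in coordinates relative to (10j,10j,10j) there is a circuit

$$001\to011\dashrightarrow010\to110\dashrightarrow100\to101\dashrightarrow001.$$

The dashed steps go backwards through the three dominoes.

Conversely, suppose that A contains no whole triple and that C is a circuit. We use the following observation.

(∗) If coordinate i takes values both ≤ c and ≥ c+1 on C, then C steps backwards from c+1 to c inside a rod of direction i.

We show that all backward steps of C have the same direction. By (∗), C then lies on a line, which is impossible.

*Case 1: all backward steps are inside wires.* Two disjoint dominoes are boxes, so they are separated in some coordinate i, between some c and c+1. Neither provides the step required by (∗), so C does not meet both. Hence all backward steps are inside one wire.

*Case 2: some backward step is inside d_ℓ or R_ℓ, for a lock ℓ of triple j.* In each direction, the lock rods provide backward steps only for values c of the form 10j′ or 10j′+1. The wires provide at most two more values. By (∗), each coordinate varies by at most 4 on C. Thus C lies in [10j−4, 10j+6]³, and meets no shell and no ray of another triple. All its backward steps therefore lie along the three rays of triple j.

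Use relative coordinates. By cyclic symmetry we may assume that the third lock of the triple is not in A. Then there is no backward step from 1 to 0 in the third coordinate. By (∗), C does not meet both L₁ and L₂.

- If C misses L₁, its first coordinate is constant, so it meets at most one of L₂ and L₃.
- If C misses L₂, its second coordinate is constant, so it meets at most one of L₁ and L₃.

Either way, all backward steps lie along one ray. ∎

### 5.2 The word

For each event e, belonging to a lock ℓ, we define a word called its *block*. If e is in no pair πₖ, the block is the single move e.

Otherwise, let D_e be the union of the bus of ℓ and the shells Hₖ with e ∈ πₖ. This set is connected. By going around a spanning tree, choose a closed walk in D_e that starts at ℓ(2) and visits every cube of D_e. Let W_e be the word that touches, in order, the dominoes formed by the steps of this walk. The block of e is W_e e W_e.

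The supports of these touches are wires that meet no d_{ℓ′}. Consecutive moves of a block share a cube, so each block will be a chain for ≺.

For a schedule σ, let w_σ be the concatenation of the blocks in the order σ. It can be computed in polynomial time.

**Theorem 7 (realisation).** The word w_σ is legal, so U = U_{w_σ} is a molecule. Moreover:

1. the runs of U are exactly the linear extensions of ≺ whose restriction to P is a schedule, and all of them are legal words;
2. every schedule σ′ is the restriction of a run, namely w_{σ′};
3. two runs are equivalent if and only if their restrictions are equivalent schedules.

*Proof.* We first show that ≺ restricts to the given order on P. Let e < f in P. If they belong to the same lock, they have the same support, so e ≺ f. Otherwise they form a pair πₖ. Then a touch after e in its block and a touch before f in its block share a cube of Hₖ. So again e ≺ f.

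Conversely, suppose that a move in the block of e shares a cube with a move in a later block, that of f. This cube lies either on a ray, so that e and f belong to the same lock, or in a shell Hₖ, so that πₖ = {e,f}. In both cases e and f are comparable, and hence e < f. So the map sending each move to the event of its block is order-preserving. It fixes P, which proves the claim.

(1) By Lemma 5(2), a run extends ≺ and has acyclic states. By Lemma 6, its restriction is a schedule.

Conversely, take a linear extension of ≺ whose restriction is a schedule, such as w_σ itself. It is executable, and each packing M^R along it has the form considered in Lemma 6. The set A is the set of locks held just before or just after the move, so it contains no whole triple. Hence the word is legal. In particular w_σ is legal, which justifies the use of Lemma 5, and every such linear extension is a run by Lemma 5(1).

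(2) Since the map to P is order-preserving, w_{σ′} is a linear extension of ≺. Apply (1).

(3) A flip of a run either flips its restriction or leaves it unchanged. Conversely, suppose the restrictions of two runs are equal or differ by one flip. Bubble sort joins the runs through linear extensions of ≺, each having one of these two restrictions. These are runs by (1). Together with (2), this lifts every sequence of flips between schedules. ∎

## 6. Proofs of Theorems A and B

Let ρ and α be the release and acquire atoms in direction 1. Our fixed pattern is

$$V=\rho\ \#_3\ \alpha .$$

It splits a merged domino and merges it again. Its input and output boundaries are round and meet exactly in their common boundary, so V is round.

**Proof of Theorem A.** Membership in NP is [HK, 99].

Let n = 4, and take an instance (φ,θ,z) of Lemma 2(1). Apply Theorem 7 to L(φ,z) and σ_θ, placing g first in its triple. This produces in polynomial time a molecule U, together with a pasting expression. Label the elements of U and V by their types up to translation.

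The blocks of r_g and a_g are single moves, and no other support meets R_g. So the closure of these two moves is a copy of V.

It is the only copy. Counting input and output faces, an inclusion of V must send ρ to a release and α to an acquire that consumes the outputs of that release. But g is the only lock that is released and later acquired. By (F1), the inclusion is unique. We identify V with its image.

*Claim: V ⊑ U if and only if there is a tight schedule.*

If V ⊑ U, then by (F3) some run has r_g and a_g adjacent. Its restriction is a tight schedule.

Conversely, let σ′ be tight. Then r_g and a_g are adjacent in the legal run w_{σ′}. Let M be the state just before them. Their two layers paste to a submolecule of U, which is G_M with V glued along ∂⁻V. Legality gives ∂⁻V ⊑ G_M. By (F2), V ⊑ G_M ∪ V ⊑ U. This proves the claim.

By Proposition 3(1) and Lemma 2(1), the problem is NP-hard for n = 4.

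For n > 4, suspend U and V a total of n − 4 times, giving each new vertex a label of its own. By (F6) this gives a valid instance and preserves V ⊑ U. The inclusion is unique by the same argument as before.

Conversely, suppose the suspended inclusion is a submolecule inclusion. By (F3), some run of the suspended host has r_g and a_g adjacent. The proof of Lemma 5(2) applies unchanged to this run. It uses only the flow graphs of U and of the intermediate boundaries G_M, and suspension does not change these graphs. By Lemma 6, the run restricts to a tight schedule. ∎

**Proof of Theorem B.** For the instances just constructed, U[⟨V⟩/V] can be computed in polynomial time. The closure of each of its elements is either ⟨V⟩ or an atom of U. By (F2), it is a molecule if and only if V ⊑ U. This proves hardness.

For membership in NP, guess reduced pasting expressions for the whole poset and for each ∂⁻x and ∂⁺x. Present them as trees of closed subsets with leaves of the form cl{y}. They have polynomial size by Lemma 1.

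At each node, check that the subset is A ∪ B, with A ∩ B = ∂ₖ⁺A = ∂ₖ⁻B. For each x of positive dimension, check that ∂⁻x and ∂⁺x are round of dimension dim x − 1, have the same input and output boundaries, and meet exactly in their common boundary. Induction on dimension then shows that each cl{x} is an atom, and hence that the whole poset is a molecule. ∎

## 7. Proof of Theorem C

We identify a cell of a strict category with its identity cells. Terms are therefore built from generators using only the operations #ₖ.

### 7.1 The polygraph

Let K be obtained from G by adding, for each domino d, a 3-dimensional element with the input and output faces of ⟨d⟩. Nothing is removed. Every G_M, and every tiling used by a move, is a closed subset of K.

Up to translation, K has 1, 3, 3 and 4 elements in dimensions 0, 1, 2 and 3. These types are the generators of Σ in those dimensions. We define their boundaries together with a translation-invariant functor F: Mol/K → Σ\*, by induction on dimension. The generator corresponding to x has source F(∂⁻x) and target F(∂⁺x). By (F5), F then extends to the next skeleton by sending each atom to its type.

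Finally, for each of the nine types of move S ⇒ T, add a 4-generator from F(S) to F(T). This gives 20 generators, and the definition does not depend on N ≥ 3. Let v = ρ #₃ α.

### 7.2 Equivalent runs give equal cells

Let Π be an acyclic packing. For each R ∈ Π, let f_R be a cell of Σ\* whose 2-dimensional source and target are F(∂₂⁻R) and F(∂₂⁺R). Define G_Π[f] by evaluating a reduced pasting expression for G_Π. The leaf ⟨R⟩ is replaced by f_R, and every other leaf by its type.

The value does not depend on the expression. Indeed, forgetting #₃ and ∂₃ turns Σ\* into a strict 3-category, to which we apply the freeness of Mol/G_Π from (F5). The construction has two properties.

**(E1)** If each f_R #₃ f′_R is defined, then G_Π[f #₃ f′] = G_Π[f] #₃ G_Π[f′]. This follows from interchange, by induction on the expression.

**(E2)** Suppose f_R = F(S) for a tiling S of R. Then R can be replaced in Π by the merged dominoes of S, labelled by their generators, without changing the value. To see this, substitute an expression for S at the leaf ⟨R⟩. By (F2), the result is an expression for the finer packing.

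For a move μ with support R that is legal at M, put [μ]_M = G_{M^R}[f]. Here f_R is the generator of μ, and the other dominoes carry their own generators. By (E2), this cell goes from F(G_M) to F(G_{M′}). For a legal word w, let [w] be the #₃-composite of these cells. A term for [w] can be computed in polynomial time.

**Lemma 8.** If w and w′ are equivalent runs of the molecule in Theorem 7, then [w] = [w′].

*Proof.* We may assume that they differ by flipping moves μ and ν at a state M. Both runs extend ≺, so the supports R and R′ of these moves are disjoint. Let Π be obtained from M by removing the members inside R or R′, and adding R and R′.

This packing has the form considered in Lemma 6. Its set A consists of the locks held at M and the locks, if any, to which μ and ν belong. This is exactly the set of locks held after executing some subset of {μ,ν} from M. Each of these four states occurs along w or w′. So A contains no whole triple, and Π is acyclic.

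Display only the labels of R and R′. By (E1),

$$G_\Pi[\mu,\partial^-\nu]\ \#_3\ G_\Pi[\partial^+\mu,\nu]\;=\;G_\Pi[\mu,\nu]\;=\;G_\Pi[\partial^-\mu,\nu]\ \#_3\ G_\Pi[\mu,\partial^+\nu].$$

By (E2), the two outer expressions are the values of μν and νμ at M. ∎

### 7.3 Equal cells give equivalent runs

We define a strict 4-category 𝓛. Its cells are pairs (U,c) up to isomorphism, where U is a molecule of dimension at most 4. If dim U = 4, then c is an equivalence class of runs. Otherwise c is the empty sequence. For k ≤ 3, the k-boundaries are those of U, and composition is

$$(U,w)\ \#_k\ (U',w')=(U\ \#_k\ U',\ ww').$$

For k = 3, the concatenation ww′ is clearly a run. For k < 3, *every shuffle* of w and w′ is a run: pad the two layerings with units and apply interchange. So composition is well defined on equivalence classes.

The boundary, unit and associativity laws follow from (F1). For k < j ≤ 3, the two sides of the interchange law

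$$(A\ \#_j\ B)\ \#_k\ (C\ \#_j\ D)=(A\ \#_k\ C)\ \#_j\ (B\ \#_k\ D)$$

carry runs of the forms abcd and acbd. These are joined by flips through shuffles of ab and cd, all of which are runs. So interchange holds too.

By freeness, there is a functor Λ: Σ\* → 𝓛 sending each generator to its atom. The boundaries are compatible because, by induction on dimension, ΛF sends each molecule over K to its shape. The value of Λ on a term is the molecule obtained by pasting its atoms, with the 4-dimensional ones ordered from left to right. In particular Λ[w] = (U_w, w).

Suppose w and w′ are runs of the molecule U in Theorem 7, and [w] = [w′]. Then (U,w) and (U,w′) are the same cell of 𝓛. By (F1), U has no nontrivial automorphism, so w and w′ are equivalent. This is the converse of Lemma 8.

### 7.4 Hardness

Realise L(φ,z), and write w_θ for the run obtained from σ_θ. By §§7.2–7.3, Theorem 7(3) and Proposition 3(2),

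$$[w_\theta]=[w_{\theta'}]\iff\theta\text{ and }\theta'\text{ are connected.}$$

So the word problem is PSPACE-hard, by Lemma 2(2).

For matching, suppose that [w_θ] equals a term with subterm v. Applying Λ gives a run equivalent to w_θ in which the two 4-dimensional elements of a copy of V are adjacent. The copy of V is unique, so σ_θ is equivalent to a tight schedule.

Conversely, suppose that σ_θ is equivalent to a tight schedule σ′. Then [w_θ] = [w_{σ′}]. By (E1), the consecutive factors for r_g and a_g compose to G_{M^R}[v], where R = R_g. This has a term with subterm v. Hardness follows from Proposition 3(3) and Lemma 2(3).

### 7.5 Membership in PSPACE

We show by induction on n ≤ 4 that equality of terms in the free n-category on the n-skeleton of Σ is in PSPACE. The case n = 0 is trivial. Terms for boundaries can be computed in polynomial time, so well-typedness is in PSPACE by induction.

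By the construction of free categories [M], two well-typed terms are equal exactly when they are joined by a chain of steps of two kinds:

- applying an associativity, interchange or unit law to a subterm;
- replacing a subterm of dimension less than n by an equal term.

All terms in such a chain have the same shape U under Λ, and |U| is linear in the size of the input.

Reduce every term in the chain from the leaves upwards. Replace t #ₖ u by t if dim u ≤ k, and otherwise by u if dim t ≤ k. This preserves values and dimensions, and the reduction of a context depends only on the dimension of the term placed in it. So consecutive reduced terms are either identical or differ in one subterm. In the latter case, the two subterms are the reductions of the two sides of a step whose variables are instantiated by reduced terms.

All these reduced terms have shapes that embed in U, so they have polynomial size by Lemma 1. The chain can therefore be guessed and checked one step at a time in polynomial space. Savitch's theorem completes the induction.

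For matching, guess a reduced term with subterm v and test equality. This suffices because reduction never erases the 4-dimensional subterm v.

### 7.6 Dimension 3, with the polygraph as input

We use the correspondence between Petri nets and free commutative monoidal categories [MM]. Take one 0-generator and no 1-generators. By the Eckmann–Hilton argument, the 2-cells are the multisets of 2-generators, which we call *tokens*.

Given a lock system, introduce a token for each pair e < f and a token for each triple. Each event e is a 3-generator. It consumes the tokens (e′,e) for all e′ < e, and produces the tokens (e,f) for all f > e. In addition, an acquire consumes one token of its triple and a release produces one. Initially each triple has 2 − k tokens, where k of its locks are held, and there are no other tokens. An ordering of P can be fired from this multiset exactly when it is a schedule. Each schedule thus gives a term of polynomial size.

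If two schedules differ by a flip, the two flipped events can fire simultaneously. Their only possible common input is the token of a triple, when both are acquires. In that case two copies are present, because the events fire in succession. So the two terms are equal by interchange.

Conversely, firing sequences modulo flips form a strict 3-category, as in §7.3. Here #₀ and #₁ add the starting multisets and concatenate the sequences, and every shuffle of two firing sequences can be fired from the sum. By freeness, equal terms give equivalent schedules. Proposition 3(2) and Lemma 2(2) now give PSPACE-hardness. This completes the proof of Theorem C. ∎
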